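\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[round]{natbib}
\usepackage[title]{appendix}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Optimal Procurement Design:\\ A Posted-Price Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer who cannot observe quality may gain from limiting price competition. \citet{zhang} uses Border's theorem and the theory of majorization to show that she should run a second-price auction in which certain bids are forbidden. We give a self-contained proof of about a page. It rests on one observation: the auction amounts to making each seller a take-it-or-leave-it offer at a permitted bid. The proof dispenses with piecewise monotonicity of the virtual surplus and applies to every weighting of buyer payoff and social surplus. When the buyer must also break even, we recover Zhang's conditional result with corrected payments, show that its hypothesis can fail, and prove that a lottery over two such auctions is always optimal.
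\end{abstract}

\section{Introduction}
In many procurement markets, the cheapest supplier is cheap because her product is poor. If quality can be neither inspected nor contracted upon, an ordinary auction selects that supplier. The buyer may therefore want sellers to compete over some ranges of prices and not over others.

\citet[Theorem 1]{zhang} shows how best to arrange this. The buyer should use a \emph{bid-restricted auction} (BRA), a second-price auction that accepts bids only from specified intervals and reduces the winner's payment when she undercuts her rivals across a gap. In this paper, we ask how little is needed to prove that theorem.

The key observation is that the reduced payment is an average of two permitted bids. Suppose that ties are broken by a random ranking of the sellers, and that the winner is paid the highest bid with which she would have won. Averaging over the ranking gives exactly the BRA. Each seller thus faces a posted price that she cannot influence, which settles her incentives. The buyer earns the sum of the values of these posted prices, which settles her payoff. Finally, the permitted bids are prices at which the value of a posted price touches its concave hull, so the auction loses nothing against the ironing bound.

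The original proof characterizes feasible interim allocations by the theorem of \citet{border} and optimizes over them with Bauer's maximum principle and three results of \citet{kms}. It then checks dominance case by case, and evaluates a binomial sum to match the auction with the optimal interim allocation. We need none of these steps. We know of no other written proof of the theorem, but a shorter one can be had by adapting \citet{myerson}. That route irons by integrating by parts against the interim allocation, checks that the candidate allocation is monotone and flat on the ironed intervals, derives payments from the envelope integral, and matches them with those of the BRA. We keep its upper bound and replace all of these verifications with the observation above. Our proof of the main theorem computes neither an interim allocation nor a payment integral.

We also treat the problem in which a weighted objective is maximized and the buyer must break even. Zhang's Theorem 3 gives conditions under which a BRA with a random reserve price solves it. After a correction to the payment rule, that result follows from the main theorem by one line of algebra. Its conditions cannot always be met, however: we give an example in which no such auction is optimal. A lottery over two BRAs always is.

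The model is due to \citet{mv}, and \citet{lpv} solve the case of a single-peaked virtual surplus. Our tools come from auction theory. The upper bound is that of \citet{myerson}, written with the revenue curves of \citet{br} and the reading of a monotone allocation as a random price \citep[Chapter 3]{hartline}. The inverse-allocation method of \citet{ns} and \citet{augias} is closely related. Flattening the hull beyond its peak, so that exclusion and pooling are handled together, follows \citet{rs}. Auctions with priority tie-breaking and threshold payments appear in \citet{bns} and \citet{gn}; the latter note that such auctions can be symmetrized without changing revenue. Our contribution is to recognize the BRA as such an average and to use its thresholds as the certificate of optimality.

The paper proceeds as follows. Section~\ref{s:model} describes the model and restates it in terms of posted prices. Section~\ref{s:buyer} presents the main theorem, Section~\ref{s:general} adds the buyer's participation constraint, and Section~\ref{s:conc} concludes. Appendix~\ref{a:main} contains the proof of the main theorem.

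\section{The procurement environment}\label{s:model}
A buyer wants one unit from one of $n>1$ sellers. Seller $i$ privately knows her quality $q_i\in[0,1]$, which is also her cost. Qualities are independent draws from a distribution $F$ whose density $f$ is continuous and is positive on $(0,1]$, with $F(q)/f(q)\to0$ as $q\to0$. The buyer values quality $q$ at $v(q)$, where $v$ is continuous. Everyone is risk neutral. We use ``increasing'' and ``decreasing'' weakly.

Given reports $\boldsymbol q$, a direct mechanism buys from seller $i$ with probability $p_i(\boldsymbol q)$, where $\sum_ip_i(\boldsymbol q)\le1$, and pays her $t_i(\boldsymbol q)$. Let $P_i(q)$ and $T_i(q)$ be the expectations of $p_i$ and $t_i$ given $q_i=q$, and let $U_i(q)\coloneqq T_i(q)-qP_i(q)$. The mechanism is \textbf{admissible} if it is incentive-compatible and individually rational for the sellers:
\[
U_i(q)\ge T_i(q')-qP_i(q')\quad\text{and}\quad U_i(q)\ge0\qquad\text{for all } i,q,q'.
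\]
For $\gamma\in[0,1]$, define
\begin{equation}\label{e:W}
W_\gamma\coloneqq\sum_{i=1}^n\int_0^1\big[(v(q)-q)P_i(q)-\gamma U_i(q)\big]\dd F(q).
\end{equation}
Then $W_0$ is the social surplus, $W_1$ is the buyer's expected payoff, and $W_\gamma=\gamma W_1+(1-\gamma)W_0$.

\subsection{Transforming the problem: Posted prices}
Define the \textbf{weighted virtual surplus} and its integral over quantiles by
\[
h_\gamma(q)\coloneqq v(q)-q-\gamma\frac{F(q)}{f(q)},\qquad H_\gamma(s)\coloneqq\int_0^sh_\gamma(F^{-1}(u))\dd u .
\]
A seller who is offered the price $x$ accepts when $q<x$. Because $\int_0^x(x-q)\dd F(q)=\int_0^xF(q)\dd q$, the offer contributes
\begin{equation}\label{e:offer}
\int_0^x\big[v(q)-q-\gamma(x-q)\big]\dd F(q)=H_\gamma(F(x))
\end{equation}
to the objective. No mechanism gets more out of a seller than a random offer with the same probabilities of trade.

\begin{lemma}\label{l:price}
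For every admissible mechanism there are random prices $X_1,\dots,X_n$ in $[0,1]$ such that, for almost all $q$,
\begin{equation}\label{e:price}
P_i(q)=\Pr(X_i>q)\qquad\text{and}\qquad U_i(q)\ge\E(X_i-q)^+ .
\end{equation}
\end{lemma}

\section{Buyer-optimal procurement}\label{s:buyer}
In this section we maximize $W_\gamma$ over admissible mechanisms. The buyer's problem is the case $\gamma=1$; her own participation constraint then holds at the optimum, since she can earn zero by not trading. Other weights require no extra work, so we fix any $\gamma\in[0,1]$ and write $H$ for $H_\gamma$. The proofs are in Appendix~\ref{a:main}.

\subsection{An upper bound}
Let $\overline H$ be the smallest concave function above $H$, and call $s$ a \textbf{contact point} if $\overline H(s)=H(s)$. The hull is continuous, $0$ and $1$ are contact points, and $\overline H$ is affine near every point that is not a contact point.\footnote{Being continuously differentiable, $H$ lies below a line through $(0,0)$ and below a line through $(1,H(1))$. This gives contact and continuity at the endpoints. If $\overline H(s)>H(s)$, replacing $\overline H$ near $s$ by a short chord leaves a concave function above $H$, so by minimality it changes nothing.} The smallest and largest maximizers of $\overline H$, denoted by $\underline S$ and $\overline S$, are therefore contact points, and so they maximize $H$.

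Fix any maximizer $S$ of $H$, which we call the \textbf{cutoff}. Since $\overline H\le H(S)$, the cutoff is a contact point and maximizes $\overline H$. Hence
\[
\widehat H(s)\coloneqq\overline H(\min\{s,S\})
\]
is concave and increasing, and $\widehat H\ge H$. For $q>0$, let $\psi(q)$ be the left derivative of $\widehat H$ at $F(q)$. Then $\psi$ is non-negative and decreasing, and
\begin{equation}\label{e:psi}
\widehat H(F(x))=\int_0^x\psi\dd F .
\end{equation}

\begin{proposition}\label{p:bound}
Every admissible mechanism satisfies $W_\gamma\le\E\,\psi(\min_iq_i)$.
\end{proposition}

For intuition, imagine a tax of $\psi(q)$ on any purchase of quality $q$. By \eqref{e:offer} and \eqref{e:psi}, no posted price has a positive value after tax, so by Lemma~\ref{l:price} no mechanism does. The objective is thus at most the tax bill, and the bill is largest when the lowest quality is always bought.

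\subsection{Implementation: Bid-restricted auctions as posted prices}
We define the auction for an arbitrary closed set of bids, with the convention $\sup\varnothing=0$.

\begin{definition}\label{d:bra}
Let $B\subseteq[0,1]$ be nonempty and closed, and write $y^-\coloneqq\sup\{b\in B:b<y\}$. The \textbf{bid-restricted auction} with bid set $B$ has the following rules.
\begin{itemize}
\item Each seller abstains or submits a bid in $B$. One of the lowest bidders, chosen uniformly, wins.
\item If no rival bids, the winner is paid $\max B$.
\item If the lowest rival bid is $y$ and $k$ rivals submit it, the winner is paid $y$ if she also bid $y$, and $(y+ky^-)/(k+1)$ if she bid less.
\end{itemize}
\end{definition}

When $B$ is a finite union of intervals, this is Definition 1 of \citet{zhang}. Indeed, if $y>\min B$ is the bottom of an interval, then $y^-$ is the top of the preceding one, and we obtain the payment reduction rule. For any other $y>\min B$ we have $y^-=y$, and the winner receives the second-lowest bid.

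A seller \textbf{rounds up} if she bids $\beta(q)\coloneqq\min\{b\in B:b\ge q\}$ when $q\le\max B$ and abstains otherwise. We always evaluate a BRA under this strategy.

\begin{lemma}\label{l:bra}
In a BRA, rounding up is weakly dominant. The resulting mechanism is admissible, and it satisfies \eqref{e:price} with equality for random prices that take values in $B\cup\{0\}$.
\end{lemma}

To see the idea, take two sellers and $B=[0,0.4]\cup\{1\}$, and suppose that one seller bids $1$. A coin toss decides whether the other would win a tie. If she would, she is in effect offered the price $1$; if not, she is offered $0.4$. A seller who accepts both offers receives $0.7$ on average, which is the reduced payment.

We can now state the main result. A family of \textbf{pooling intervals} is a collection of disjoint open intervals $(\underline s_j,\overline s_j)\subseteq[0,S]$ such that $\overline H$ is affine on each and all remaining points of $[0,S]$ are contact points. The components of $\{s\le S:\overline H(s)>H(s)\}$ form one such family, which we call canonical. As in \citet{zhang}, a function is \textbf{structured} if $[0,1]$ splits into finitely many intervals on each of which it is monotone.

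\begin{theorem}\label{t:main}
For any cutoff $S$ and any family of pooling intervals, the BRA with bid set
\[
B=F^{-1}\Big([0,S]\setminus\textstyle\bigcup_j(\underline s_j,\overline s_j)\Big)
\]
maximizes $W_\gamma$ among admissible mechanisms. If a pooling interval begins at $0$, the bid $0$ may be dropped. If $h_\gamma$ is structured, the canonical family is finite.
\end{theorem}

With $S=\overline S$ and $L$ pooling intervals in increasing order, the bid intervals are
\[
[0,F^{-1}(\underline s_1)],\quad[F^{-1}(\overline s_1),F^{-1}(\underline s_2)],\quad\dots,\quad[F^{-1}(\overline s_L),F^{-1}(\overline S)],
\]
the first being dropped when $\underline s_1=0$. This is Theorem 1 of \citet{zhang} when $\gamma=1$, and Theorem 1* of that paper for general $\gamma$. Optimality does not require $h_\gamma$ to be structured; that assumption only keeps the list finite.

\section{The general problem}\label{s:general}
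We now maximize $W_\gamma$ over admissible mechanisms with $W_1\ge0$. As in \citet{ms}, a multiplier $\lambda\ge0$ on the constraint merely changes the weight on information rents:
\begin{equation}\label{e:alpha}
W_\gamma+\lambda W_1=(1+\lambda)W_\alpha,\qquad\alpha\coloneqq\frac{\gamma+\lambda}{1+\lambda}.
\end{equation}
Meeting the constraint exactly may call for randomization.

\begin{definition}\label{d:abra}
An \textbf{augmented BRA (aBRA)} consists of a bid set $B$, an extra bid $e\in[\max B,1]$, and a rate $\zeta\in[0,1]$. Sellers abstain or bid in $B\cup\{e\}$. With probability $\zeta$, the BRA with bid set $B\cup\{e\}$ is then run. Otherwise, bids outside $B$ are discarded and the BRA with bid set $B$ is run.
\end{definition}

This auction allocates as in Definition 2 of \citet{zhang}, but two of its payments differ. Appendix~\ref{a:pay} explains why they must.

\begin{theorem}\label{t:general}
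Fix $\gamma\in[0,1]$.
\begin{enumerate}
\item[(a)] Let $\lambda\ge0$, and compute $\underline S$ and $\overline S$ for the weight $\alpha$ in \eqref{e:alpha}. Let $B$ be a bid set from Theorem~\ref{t:main} for that weight and the cutoff $\underline S$, and let $e=F^{-1}(\overline S)$. If the aBRA $(B,e,\zeta)$ satisfies $W_1\ge0$ and $\lambda W_1=0$, it solves the general problem. When $\underline S=\overline S$, it is a BRA.
\item[(b)] Some lottery over at most two BRAs always solves the general problem.
\end{enumerate}
\end{theorem}

Part (a) is Theorem 3 of \citet{zhang} with corrected payments; Appendix~\ref{a:interim} matches the hypotheses. The proof of Proposition 3 in that paper also asserts that these hypotheses can always be met, which would make an aBRA always optimal. The next example shows that this is not so: the designer may need to randomize over pooling while keeping the reserve price fixed.

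\begin{example}\label{x:counter}
Let $n=2$ and $\gamma=0$, let $F$ be uniform, and let $v(q)=\frac15+\frac32q-\frac1{10}\sin4\pi q$. This valuation is positive and increasing, and every $h_\alpha$ is structured. We have
\[
H_{1/2}(s)=\frac s5-\frac{1-\cos4\pi s}{40\pi},\qquad H_1(s)=H_{1/2}(s)-\frac{s^2}4 .
\]
For the weight $1/2$, the hull is $s/5$, the contact points are $0$, $\frac12$ and $1$, and $\psi\equiv\frac15$. Thus every admissible mechanism has $W_0+W_1\le\frac25$, and the BRAs with bid sets $\{1\}$ and $\{\frac12,1\}$ attain this bound.

In the first auction, each seller faces the prices $0$ and $1$ with equal probability. In the second, she faces $0,\frac12,1$ with probabilities $\frac14,\frac12,\frac14$. Since $H_1(\frac12)=\frac3{80}$ and $H_1(1)=-\frac1{20}$, the buyer earns $-\frac1{20}$ and $\frac1{80}$, respectively. Running the two auctions with probabilities $\frac15$ and $\frac45$ gives $W_1=0$ and $W_0=\frac25$, which is optimal.

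Every solution must therefore have $W_1=0$ and attain the bound in Proposition~\ref{p:bound} for the weight $1/2$. By the chain \eqref{e:chain} in its proof, a solution trades with probability one and its prices $X_i$ lie almost surely in $\{0,\frac12,1\}$. Its interim allocations are then constant on $(0,\frac12)$ and on $(\frac12,1)$.

An aBRA that trades with probability one is a BRA that permits the bid $1$. If it also permits $b\in(0,1)$, its interim allocation is above $1-b$ to the left of $b$ and below $1-b$ to the right (Lemma~\ref{l:interim}), so a solution can permit only $b=\frac12$. Apart from the irrelevant bid $0$, this leaves the two auctions above, and neither has $W_1=0$. Hence no BRA or aBRA is optimal.\hfill$\lozenge$
\end{example}

\section{Conclusion}\label{s:conc}
We have shown that a bid-restricted auction confronts each seller with a posted price drawn from the permitted bids. Its incentive properties and its optimality both follow from this fact. The buyer's participation constraint adds at most a lottery over two bid sets, although these sets need not differ only in their reserve price.

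\begin{thebibliography}{99}
\small
\bibitem[Augias(2026)]{augias} Augias, V. 2026. ``Ironing without Concavity.'' arXiv:2612.15823.
\bibitem[Blumrosen et~al.(2007)]{bns} Blumrosen, L., N. Nisan, and I. Segal. 2007. ``Auctions with Severely Bounded Communication.'' \emph{Journal of Artificial Intelligence Research} 28: 233--266.
\bibitem[Border(1991)]{border} Border, K. C. 1991. ``Implementation of Reduced Form Auctions: A Geometric Approach.'' \emph{Econometrica} 59: 1175--1187.
\bibitem[Bulow and Roberts(1989)]{br} Bulow, J., and J. Roberts. 1989. ``The Simple Economics of Optimal Auctions.'' \emph{Journal of Political Economy} 97: 1060--1090.
\bibitem[Gonczarowski and Nisan(2017)]{gn} Gonczarowski, Y. A., and N. Nisan. 2017. ``Efficient Empirical Revenue Maximization in Single-Parameter Auction Environments.'' \emph{Proceedings of STOC}. arXiv:1610.09976.
\bibitem[Hartline(n.d.)]{hartline} Hartline, J. D. \emph{Mechanism Design and Approximation}. Book manuscript.
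\bibitem[Kleiner et~al.(2021)]{kms} Kleiner, A., B. Moldovanu, and P. Strack. 2021. ``Extreme Points and Majorization: Economic Applications.'' \emph{Econometrica} 89: 1557--1593.
\bibitem[Lopomo et~al.(2023)]{lpv} Lopomo, G., N. Persico, and A. T. Villa. 2023. ``Optimal Procurement with Quality Concerns.'' \emph{American Economic Review} 113: 1505--1529.
\bibitem[Manelli and Vincent(1995)]{mv} Manelli, A. M., and D. R. Vincent. 1995. ``Optimal Procurement Mechanisms.'' \emph{Econometrica} 63: 591--620.
\bibitem[Myerson(1981)]{myerson} Myerson, R. B. 1981. ``Optimal Auction Design.'' \emph{Mathematics of Operations Research} 6: 58--73.
\bibitem[Myerson and Satterthwaite(1983)]{ms} Myerson, R. B., and M. A. Satterthwaite. 1983. ``Efficient Mechanisms for Bilateral Trading.'' \emph{Journal of Economic Theory} 29: 265--281.
\bibitem[N\"oldeke and Samuelson(2007)]{ns} N\"oldeke, G., and L. Samuelson. 2007. ``Optimal Bunching without Optimal Control.'' \emph{Journal of Economic Theory} 134: 405--420.
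\bibitem[Roughgarden and Schrijvers(2016)]{rs} Roughgarden, T., and O. Schrijvers. 2016. ``Ironing in the Dark.'' \emph{Proceedings of EC}. arXiv:1511.06918.
\bibitem[Zhang(2026)]{zhang} Zhang, K. 2026. ``Optimal Procurement Design: A Reduced-Form Approach.'' arXiv:2504.15555, first posted April 2025; version of March 8, 2026.
\end{thebibliography}

\begin{appendices}
\section{Proofs for Sections \ref{s:model} and \ref{s:buyer}}\label{a:main}

\subsection{Proof of Lemma \ref{l:price}}
For $q<q'$, the incentive constraints of these two types give
\[
(q'-q)P_i(q')\le U_i(q)-U_i(q')\le(q'-q)P_i(q).
\]
Thus $P_i$ is decreasing, so outside a countable set it is the survival function of a random variable $X_i$ in $[0,1]$. Summing the left inequality over ever finer partitions of $[q,1]$ and using $U_i\ge0$, we get $U_i(q)\ge\int_q^1P_i(u)\dd u=\E(X_i-q)^+$.\footnote{If incentive compatibility is imposed only for almost all types, use only those types, and let the last point of the partition tend to $1$.}\qed

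\subsection{Proof of Proposition \ref{p:bound}}
We have
\begin{equation}\label{e:chain}
W_\gamma\le\sum_i\E\,H(F(X_i))\le\sum_i\E\,\widehat H(F(X_i))=\E\sum_i\psi(q_i)p_i(\boldsymbol q)\le\E\,\psi\big(\min_iq_i\big).
\end{equation}
The first step substitutes \eqref{e:price} into \eqref{e:W} and applies \eqref{e:offer}. The second uses $H\le\widehat H$. In the third, the $i$th term on each side equals $\int_0^1\psi P_i\dd F$, by \eqref{e:price} and \eqref{e:psi}. The last holds because $\psi$ is non-negative and decreasing and $\sum_ip_i\le1$.\qed

\subsection{Proof of Lemma \ref{l:bra}}
Break ties by a uniformly random ranking of the sellers. Given the ranking and the rivals' bids, let $X_i$ be the supremum of the bids with which seller $i$ would win. Since $B$ is closed, $X_i\in B\cup\{0\}$.

Paying the winner $X_i$ leaves every seller's expected payment unchanged at every bid profile. Indeed, if no rival bids, then $X_i=\max B$. Otherwise, $X_i=y$ if $i$ outranks all $k$ rivals at the lowest rival bid $y$, and $X_i=y^-$ if she does not. A winner who bid $y$ must outrank them. A seller who bid less wins under every ranking and outranks them with probability $1/(k+1)$. We may therefore assume that the winner is paid $X_i$.

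Any action now gives a seller of quality $q$ either $X_i-q$ or $0$. If $q<X_i$, some bid above $q$ wins, and hence so does the weakly lower bid $\beta(q)$. If $q>X_i$, rounding up does not win. Rounding up thus earns $(X_i-q)^+$, the most she can get, whatever the ranking and the rivals' bids.\footnote{\citet{zhang} lets a type at the top of a bid interval move to the next interval, or abstain if there is none. The same argument shows that this is also optimal, and such types have probability zero.} When everyone rounds up, $X_i$ is independent of $q_i$. Hence $U_i(q)=\E(X_i-q)^+\ge0$, and $P_i(q)=\Pr(X_i>q)$ except at the countably many atoms of $X_i$.\qed

\subsection{Proof of Theorem \ref{t:main}}
We check that the three inequalities in \eqref{e:chain} are equalities for the prices of Lemma~\ref{l:bra}, whether or not the bid $0$ is dropped. The first is an equality by that lemma. So is the second, because $F(X_i)$ is a contact point in $[0,S]$.

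For the last, note that rounding up moves a quantile $F(q)>0$ only from inside a pooling interval to its right endpoint. This leaves the left derivative of $\widehat H$ unchanged, so $\psi(\beta(q))=\psi(q)$. The winner submits the same bid as the seller of lowest quality, and hence has the same $\psi$. If nobody bids, every quantile exceeds $S$ and $\psi(\min_iq_i)=0$. The BRA therefore attains the bound in Proposition~\ref{p:bound} and is optimal.

Finally, let $h_\gamma$ be structured, so that the continuous function $H'=h_\gamma\circ F^{-1}$ is monotone between finitely many breakpoints. Take a canonical pooling interval $(a,b)$ with $0<a<b<1$. The line that agrees with $\overline H$ on it lies above $H$ and touches $H$ at $a$ and $b$, so $H'(a)=H'(b)$. If $H'$ were monotone on $(a,b)$, it would be constant, and $H$ would equal $\overline H$ there. Each such interval thus contains a breakpoint, so there are finitely many.\qed

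\section{Formal analysis for Section \ref{s:general}}

\subsection{Interim allocations}\label{a:interim}
For a bid set $B$, let $\ell(q)\coloneqq\sup\{b\in B:b\le q\}$. A \emph{gap} is a component of $(0,\max B)\setminus B$.

\begin{lemma}\label{l:interim}
The interim allocation $P_B$ of a BRA vanishes above $\max B$. For almost all $q<\max B$, $P_B(q)$ is the average of $(1-s)^{n-1}$ over the possibly degenerate interval $[F(\ell(q)),F(\beta(q))]$. Moreover, $W_\gamma=n\int_0^1h_\gamma P_B\dd F$ for every $\gamma$.
\end{lemma}

\begin{proof}
A positive type in $B$ that is not the top of a gap wins, almost surely, exactly when her quality is lowest. The types in a gap $(a,b)$ share one winning probability $P$, and almost surely the winner's quality lies in the gap exactly when the lowest quality does. By symmetry,
\[
nP\,[F(b)-F(a)]=(1-F(a))^n-(1-F(b))^n,
\]
which gives the stated average. Lastly, Lemma~\ref{l:bra} and \eqref{e:offer} give $W_\gamma=\sum_i\E\int_0^{X_i}h_\gamma\dd F=n\int_0^1h_\gamma P_B\dd F$.
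\end{proof}

In the notation of \citet[Appendix C]{zhang}, $\phi_\gamma(\cdot\,;\lambda)=(1+\lambda)h_\alpha$, $S_+=\underline S$ and $S_0=\overline S$. By Lemma~\ref{l:interim}, the interim allocation $(1-\zeta)P_B+\zeta P_{B\cup\{e\}}$ in Theorem~\ref{t:general}(a) is the allocation $\hat P$ of Proposition 3 there, with $\overline P=\zeta A(S_+,S_0)$. Our conditions $W_1\ge0$ and $\lambda W_1=0$ say that $\hat P$ is feasible and satisfies complementary slackness.

\subsection{Proof of Theorem \ref{t:general}}
\emph{Part (a).} A seller who rounds up in $B\cup\{e\}$ also rounds up in $B$ once bids outside $B$ are discarded. This strategy is therefore dominant, and the aBRA is a lottery over the two BRAs. Both maximize $W_\alpha$ by Theorem~\ref{t:main}: if $\underline S<\overline S$, the set $B\cup\{e\}$ corresponds to the cutoff $\overline S$ and the additional pooling interval $(\underline S,\overline S)$. Let primes refer to any admissible mechanism with $W_1'\ge0$. Then
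\[
W'_\gamma\le W'_\gamma+\lambda W'_1=(1+\lambda)W'_\alpha\le(1+\lambda)W_\alpha=W_\gamma+\lambda W_1=W_\gamma .
\]

\emph{Part (b).} Let $C\subseteq\mathbb R^2$ be the set of pairs $(W_0,W_1)$ generated by BRAs whose bid sets contain $0$. We first show that $C$ is compact. The nonempty closed subsets of $[0,1]$ form a compact space in the Hausdorff metric (Blaschke's selection theorem). By Lemma~\ref{l:interim} and dominated convergence, it thus suffices to show that $B_m\to B$ implies $P_{B_m}\to P_B$ almost everywhere.

This is clear above $\max B$. Let $q\in(0,\max B)$ be other than an endpoint of a gap of $B$. Every limit point of $\beta_m(q)$ lies in $B\cap[q,1]$, and so is at least $\beta(q)$. Conversely, $\beta(q)$ is the infimum of the points of $B$ strictly above $q$, each of which is a limit of points of $B_m$. Hence $\beta_m(q)\to\beta(q)$. Symmetrically, $\ell_m(q)\to\ell(q)$, and Lemma~\ref{l:interim} gives the claim.

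The convex hull $K$ of $C$ is therefore compact, and it contains $(0,0)$, which comes from $B=\{0\}$. The pair $(W_0,W_1)$ of any admissible mechanism lies in the closed convex set $K-\mathbb R^2_+$. Otherwise a linear functional would strictly separate it from that set. The functional would have non-negative coefficients, so it would be a positive multiple of some $W_\alpha$, contradicting Theorem~\ref{t:main}.

It follows that a maximizer $z$ of $W_\gamma$ on $K\cap\{W_1\ge0\}$ is at least as good as every admissible mechanism with $W_1\ge0$. The point $z$ is on the boundary of $K$, since otherwise both of its coordinates could be raised. It is thus a convex combination of points of $C$ on a supporting line, and on a line two points suffice.\qed

\subsection{Payments in the augmented auction}\label{a:pay}
Let $r\coloneqq\max B$, with $0<r<e$ and $0<\zeta<1$, and consider a winner who bid in $B$ when the extra bid counts. If her lowest rivals are $k\ge1$ sellers bidding $e$, Definition 2 of \citet{zhang} pays her $\zeta(e+kr)/(k+1)$, whereas we pay $(e+kr)/(k+1)$. If no rival bids, it pays her $r$, whereas we pay $e$.

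Under the former payments, a seller of quality $r$ who raises her bid from $r$ to $e$ gains
\[
\zeta\,\frac{e-r}{k+1}-\zeta\Big(\frac{\zeta(e+kr)}{k+1}-r\Big)=\zeta(1-\zeta)\,\frac{e+kr}{k+1}>0
\]
in the first situation, and $\zeta(e-r)>0$ in the second. By continuity, sellers with quality slightly below $r$ also gain by bidding $e$, so the intended strategy is not dominant. Definition~\ref{d:abra} restores dominance without changing the allocation rule.
\end{appendices}

\end{document}
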